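\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\begin{document}

\title[Krieger types of Poisson actions]{A short proof of Danilenko's theorem on Krieger types of Poisson actions of non-(T) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danilenko proved that a locally compact second countable group without property (T) has nonsingular Poisson actions of type $II_\infty$ and of every type $III_\lambda$, $0\le\lambda\le1$. These actions are free, IDPFT, non-strongly ergodic, of infinite ergodic index and, for a group with the Haagerup property, of 0-type. A short proof of this result is given. One weak$^*$ compactness lemma replaces all conservativeness estimates, and all the types $III$ come from the near shift invariance of a Poisson distribution with large mean.
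\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of nonsingular Poisson suspensions was developed by Danilenko, Kosloff and Roy \cite{DaKoRo}. Poisson actions of all Krieger types were constructed for infinite countable amenable groups in \cite{DaKo}, and Danilenko \cite{Da1} then determined exactly which locally compact groups have such actions. This note proves the two main theorems of \cite{Da1} by a shorter and more elementary argument.

Throughout, $G$ is a locally compact second countable group. A \emph{Hilbert cocycle} of $G$ is a continuous map $b$ from $G$ to a real Hilbert space such that $b(gg')=b(g)+\pi(g)b(g')$ for a continuous orthogonal representation $\pi$. We use the two relevant classes of groups only through the following classical descriptions.
\begin{itemize}
\item[---] $G$ has \emph{property (T)} if and only if all its Hilbert cocycles are bounded (Delorme--Guichardet, see \cite[Theorem~2.12.4, Proposition~2.2.9]{BeHaVa}).
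\item[---] $G$ has the \emph{Haagerup property} if and only if some Hilbert cocycle $b$ is \emph{proper}, i.e. $\|b(g)\|\to\infty$ as $g\to\infty$ \cite[Theorem~2.1.1]{ChVa}.
\end{itemize}
Write $\cK$ for the set consisting of the types $II_\infty$ and $III_\lambda$, $0\le\lambda\le1$. The dynamical terms below are defined in Section~1.

\begin{thmA}[\cite{Da1}]
These three conditions on $G$ are equivalent.
\begin{enumerate}
\item Property (T) fails for $G$.
\item Some ergodic nonsingular Poisson $G$-action has its Krieger type in $\cK$.
\item Every $K\in\cK$ is the Krieger type of an ergodic nonsingular Poisson $G$-action which is free, of infinite ergodic index, non-strongly ergodic and IDPFT.
\end{enumerate}
\end{thmA}

\begin{thmB}[\cite{Da1}]
These three conditions on $G$ are equivalent.
\begin{enumerate}
\item $G$ has the Haagerup property and is not compact.
\item Some ergodic nonsingular Poisson $G$-action is of 0-type and non-strongly ergodic.
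\item Every $K\in\cK$ is the Krieger type of an ergodic nonsingular Poisson $G$-action which is of 0-type, free, of infinite ergodic index, non-strongly ergodic and IDPFT.
\end{enumerate}
\end{thmB}

The substance of both theorems is (1)$\Rightarrow$(3). The proof in \cite{Da1} starts from the infinite measure preserving actions with F{\o}lner sets found in \cite{Jo}, \cite{DeJoZu} and \cite{Da2}. For the types $III$, it obtains conservativeness from a second moment estimate, and then ergodicity from a directional Schmidt--Walters theorem \cite{ArIsMa}. The types are computed by three different methods:
\begin{itemize}
\item[---] restricted infinite products for $II_\infty$,
\item[---] Hill's theorem on $\sigma$-finite product measures for $III_0$,
\item[---] a directional Maharam theorem, full groups and Skellam distributions for the remaining types.
\end{itemize}
Later, Berendschot and Vaes \cite[Proposition~D]{BeVa} realized every Poisson flow as the associated flow of a free weakly mixing Poisson action of any non-(T) group. This says more about the flow than Theorem~A, and it gives the types through the theory of tail boundary flows. That statement does not include infinite ergodic index, failure of strong ergodicity or 0-type.

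None of these tools is needed here. Besides the two descriptions above, we quote only basic facts on Gaussian spaces, Poisson processes and essential values.

The idea is as follows. Our action is an infinite product of Poisson suspensions, each with an equivalent invariant probability. The measure space is fixed in advance, and $G$ acts on the $n$-th factor with a speed $\epsilon_n$ that we are free to choose. If the speeds after the $n$-th are small, the Radon--Nikodym derivative of the remaining factors at a given $g$ \emph{equals} $1$ with high probability. Integrating an invariant function over these factors therefore gives a function that is almost invariant in the \emph{uniform} norm. By compactness it is weak$^*$ close to an invariant function of the first $n$ factors, and those are known explicitly. For the Cartesian powers, this gives infinite ergodic index. For the Maharam extension, it reduces all the types $III$ to a single estimate for the Poisson distribution.

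Several ingredients are borrowed. The scheme of multiplying an invariant measure by $\lambda_n$ on an almost invariant subset of the $n$-th summand comes from \cite{DaKo} and \cite{Da1}. An inductive choice of very invariant sets occurs in \cite{Da2} and in the $II_\infty$ case of \cite{Da1}. Our summands are the Gaussian skew products of \cite{MaVa} (compare \cite{RoSt}, \cite{ArIsMa}), which were applied to the Haagerup property in \cite[\S4]{DeZu}. Describing the invariant functions of a Maharam extension by a random walk is the viewpoint of \cite{CoWo} and \cite{BeVa}. The implications (2)$\Rightarrow$(1) are essentially \cite[Theorems~E and~G]{DaKoRo}. The simplification lies in Lemma~\ref{stab}, its use in Proposition~\ref{speeds}, and Lemma~\ref{returns}.

Section~1 collects the preliminaries and proves the compactness lemma. Section~2 contains the construction and the properties that hold for all speeds. The speeds are chosen in Section~3, the type is computed in Section~4, and Section~5 concludes the proofs.

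\section{Definitions and preliminaries}

\subsection*{Nonsingular actions}
Measure spaces are standard and $\sigma$-finite, and functions are identified when they agree almost everywhere. For a nonsingular action $R=(R_g)_{g\in G}$ on $(Z,m)$, put
\[
\rho_m(g,z):=\frac{dm\circ R_g}{dm}(z),\qquad
U_R(g)\xi:=(\xi\circ R_g^{-1})\sqrt{\rho_m(g^{-1},\cdot)}\quad(\xi\in L^2(m)).
\]
The Koopman representation $U_R$ is unitary and continuous. A function $\Phi$ is \emph{invariant} if $\Phi\circ R_g=\Phi$ for every $g$. The action is \emph{ergodic} if all bounded invariant functions are constant.

\begin{definition}
Let $m(Z)=1$. The action $R$ is
\begin{enumerate}
\item[(i)] \emph{free} if almost every point has trivial stabilizer;
\item[(ii)] \emph{of infinite ergodic index} if all its diagonal powers $R^{\times d}$, $d\ge1$, are ergodic;
\item[(iii)] \emph{of 0-type} if $U_R(g)\to0$ weakly as $g\to\infty$;
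\item[(iv)] \emph{strongly ergodic} if $m(B_n)(1-m(B_n))\to0$ whenever $m(B_n\triangle R_gB_n)\to0$ uniformly on compact subsets of $G$;
\item[(v)] \emph{IDPFT} if it is the diagonal action on a countably infinite product of nonsingular probability $G$-spaces, each having an equivalent ergodic invariant probability.
\end{enumerate}
\end{definition}

\subsection*{Krieger type}
Let $R$ be ergodic. An equivalent $\sigma$-finite invariant measure, if there is one, is unique up to a scalar. The type of $R$ is $II_1$ if this measure is finite, $II_\infty$ if it is infinite, and $III$ if it does not exist.

A number $\lambda>0$ is an \emph{essential value} if for all $A\subset Z$ with $m(A)>0$ and all $\eta>0$ there is $g\in G$ such that
\begin{equation}\label{ess}
m\{z\in A\cap R_g^{-1}A:\ |\log\rho_m(g,z)-\log\lambda|<\eta\}>0.
\end{equation}
The essential values form a closed subgroup $r(R)$ of $\R_+^*$, which depends only on the class of $m$. In particular, $r(R)=\{1\}$ in type $II$. An action of type $III$ is of type $III_0$, $III_\lambda$ ($0<\lambda<1$) or $III_1$ according as $r(R)$ is $\{1\}$, $\lambda^{\Z}$ or $\R_+^*$.

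\subsection*{Maharam extension and stability of invariant functions}
The \emph{Maharam extension} of $R$ is the nonsingular action
\[
\widetilde R_g(z,t):=(R_gz,\ t+\log\rho_m(g,z))
\]
on $(Z\times\R,\ m\otimes\mathrm{Leb})$. Let $\cB(Z)$ be the set of $[0,1]$-valued elements of $L^\infty(Z)$, with the weak$^*$ topology. It is compact and metrizable. Let $\cI(R)\subset\cB(Z)$ be the set of invariant elements.

\begin{lemma}\label{stab}
Let $R$ be a nonsingular action on a probability space $(Z,m)$, and let $\cU$ be an open subset of $\cB(Z\times\R)$ containing $\cI(\widetilde R)$. There are a finite set $H\subset G$ and $\delta>0$ with the following property. If a nonsingular action $R'$ on a probability space $(Z',m')$ satisfies
\begin{equation}\label{small}
m'\{z':\rho_{m'}(g,z')\ne1\}\le\delta\qquad\text{for all }g\in H,
\end{equation}
then for each $\Phi\in\cI(\widetilde{R\times R'})$ the function $\overline\Phi(z,t):=\int\Phi(z,z',t)\,dm'(z')$ lies in $\cU$.

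The same holds with the tildes, the factor $\R$ and the variable $t$ omitted.
\end{lemma}

\begin{proof}
For finite $H\subset G$ and $\delta>0$, let
\[
C(H,\delta):=\{\Psi\in\cB(Z\times\R):\ \|\Psi\circ\widetilde R_g-\Psi\|_\infty\le\delta\text{ for all }g\in H\}.
\]
These sets are compact, since composition with $\widetilde R_g$ is weak$^*$ continuous and closed balls are weak$^*$ closed. They are directed downwards and their intersection is $\cI(\widetilde R)$. Hence $C(H,\delta)\subset\cU$ for some $H$ and $\delta$.

Assume \eqref{small}. Fix $g\in H$ and put $E:=\{z':\rho_{m'}(g,z')=1\}$. The map $R'_g:E\to R'_gE$ preserves $m'$, so the invariance of $\Phi$ gives, for almost all $(z,t)$,
\[
\int_E\Phi(z,z',t)\,dm'(z')=\int_{R'_gE}\Phi\big(R_gz,\,z',\,t+\log\rho_m(g,z)\big)\,dm'(z').
\]
Both $E$ and $R'_gE$ have measure at least $1-\delta$. Thus each of $\overline\Phi(z,t)$ and $\overline\Phi(\widetilde R_g(z,t))$ exceeds this common value by a number in $[0,\delta]$. Therefore $\overline\Phi\in C(H,\delta)$. Deleting $t$ throughout proves the second version.
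\end{proof}

\subsection*{Nonsingular Poisson suspensions}
Let $\mu$ be an infinite non-atomic measure on $X$. Denote by $(X^*,\mu^*)$ the Poisson process of intensity $\mu$ (see \cite{LaPe}). Its points are counting measures $\omega$ on $X$. The variable $\omega(B)$ is Poisson distributed with mean $\mu(B)$, and the restrictions of $\omega$ to disjoint sets are independent. Almost every $\omega$ has no multiple points, and we view it as a subset of $X$. Consequently the events
\[
[B]:=\{\omega:\omega(B)=0\},\qquad\mu(B)<\infty,
\]
generate the $\sigma$-algebra mod $0$. They are closed under finite intersections, so their indicators span a dense subspace of $L^2(\mu^*)$. Note that $\mu^*([B])=e^{-\mu(B)}\ge1-\mu(B)$. We need the classical formula for a change of intensity (see e.g. \cite[\S3]{DaKoRo}).

\begin{fact}\label{density}
If $h>0$ and $h-1\in L^1(\mu)$, then $(h\mu)^*\sim\mu^*$ and
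\[
\frac{d(h\mu)^*}{d\mu^*}(\omega)=e^{-\int(h-1)\,d\mu}\prod_{x\in\omega}h(x).
\]
\end{fact}

Let $T$ be a nonsingular action on $(X,\mu)$ with $\rho_\mu(g,\cdot)-1\in L^1(\mu)$ for all $g$. Put $T_g^*\omega:=\omega\circ T_g^{-1}$. Since $\mu^*\circ T_g^*=(\mu\circ T_g)^*$, the action $T^*$ is nonsingular. It is the \emph{Poisson suspension} of $T$. As in \cite{Da1}, a \emph{nonsingular Poisson action} is one isomorphic to such a suspension.

Fact~\ref{density} applied to $\sqrt h$ gives $\int\prod_{x\in\omega}\sqrt{h(x)}\,d\mu^*=e^{\int(\sqrt h-1)\,d\mu}$. Taking $h=\rho_\mu(g^{-1},\cdot)$, we obtain
\begin{equation}\label{hell}
\langle U_{T^*}(g)1,1\rangle=e^{-\frac12\|c(g)\|^2},\qquad\text{where }c(g):=\sqrt{\rho_\mu(g^{-1},\cdot)}-1\in L^2(\mu).
\end{equation}

\subsection*{Gaussian cocycles}

\begin{fact}\label{gauss}
For each Hilbert cocycle $b$ there are a probability preserving $G$-space $(W,\gamma)$ and a Borel map $\beta:G\times W\to\R$ such that
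\[
\beta(gg',w)=\beta(g,g'w)+\beta(g',w)
\]
and $\beta(g,\cdot)$ is a centered Gaussian variable of variance $\|b(g)\|^2$ for every $g$.
\end{fact}

Indeed, restrict $\pi$ to the closed span of $b(G)$, which is separable, and let $(W,\gamma)$ be its Gaussian action \cite[\S A.7]{BeHaVa}. It comes with a linear isometry $\xi\mapsto\widehat\xi$ into the centered Gaussian variables on $W$, such that $\widehat{\pi(g)\xi}(w)=\widehat\xi(g^{-1}w)$. Put $\beta(g,\cdot):=\widehat{b(g^{-1})}$, and note that $\|b(g^{-1})\|=\|b(g)\|$. The cocycle identity holds almost everywhere for each pair $g,g'$. We take everywhere defined Borel versions of the action and the cocycle \cite[Appendix~B]{Zi}.

\section{General construction}

In Sections 2--4 we fix an unbounded Hilbert cocycle $b$, together with $(W,\gamma)$ and $\beta$ from Fact~\ref{gauss}. In particular, $G$ is not compact. We also fix two sequences of reals $(a_n)_{n\ge1}$ and $(\lambda_n)_{n\ge1}$ with
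\begin{equation}\label{param}
0<\lambda_n\le a_n\qquad\text{and}\qquad\sup_n\lambda_n<1.
\end{equation}

Let $(X,\nu)$ be the disjoint union of the spaces
\[
X_0:=(G\times[0,1],\ \text{left Haar}\otimes\mathrm{Leb}),\qquad X_n:=(W\times\R,\ \gamma\otimes\mathrm{Leb})\quad(n\ge1).
\]
A \emph{strip} in $X_n$, $n\ge1$, is a set $W\times J$ with $J$ a bounded interval. Let $F_n$ be the strip $W\times[0,a_n/\lambda_n]$ in $X_n$. Put
\[
\mu:=f\nu,\qquad\text{where $f:=\lambda_n$ on $F_n$ and $f:=1$ outside $\textstyle\bigcup_nF_n$.}
\]
Then $\mu\le\nu$ and $\mu(F_n)=a_n$. On $(X^*,\mu^*)$ define
\[
N_n(\omega):=\omega(F_n),\qquad s_n:=\sum_{j=1}^nN_j\log\lambda_j.
\]
The $N_n$ are independent Poisson variables with means $a_n$.

A sequence of \emph{speeds} is a sequence $(\epsilon_n)_{n\ge1}$ with $0<\epsilon_{n+1}\le\epsilon_n/2$. It determines a $\nu$-preserving action $T$ on $X$:
\[
T_g(v,r):=(gv,r)\ \text{ on }X_0,\qquad T_g(w,r):=(gw,\ r+\epsilon_n\beta(g,w))\ \text{ on }X_n.
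\]
The spaces $(X,\mu)$ and $(X^*,\mu^*)$ do not depend on the speeds. In this section the speeds are arbitrary.

\begin{lemma}\label{base}
\textup{(i)} If $F$ is a strip in $X_n$, then $\nu(F\triangle T_g^{\pm1}F)\le2\epsilon_n\|b(g)\|$.

\textup{(ii)} If $\nu(B),\nu(C)<\infty$, then $\nu(T_gB\cap C)\to0$ as $\|b(g)\|\to\infty$.
\end{lemma}

\begin{proof}
Let $F=W\times J\subset X_n$. The fibre of $T_g^{-1}F$ over $w$ is $J-\epsilon_n\beta(g,w)$. Hence $\nu(F\triangle T_g^{\pm1}F)\le2\epsilon_n\int|\beta(g,\cdot)|\,d\gamma$, which gives (i). Also
\[
\nu(T_gF\cap F)\le|J|\cdot\gamma\{w:\epsilon_n|\beta(g,w)|\le|J|\}\to0\qquad\text{as }\|b(g)\|\to\infty.
\]
If instead $F=Q\times[0,1]\subset X_0$ with $Q$ compact, then $T_gF\cap F=\emptyset$ for large $\|b(g)\|$, because $b$ is bounded on $QQ^{-1}$. Up to arbitrarily small measure, $B\cup C$ is covered by finitely many sets of these two kinds, at most one in each summand. This proves (ii).
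\end{proof}

For $n\ge1$, split $X$ into $X_0\sqcup\dots\sqcup X_n$ and its complement. This gives a decomposition
\[
(X^*,\mu^*,T^*)=(Z_n,m_n,R_n)\times(Z_n',m_n',R_n').
\]
The action $R_n$ depends only on $\epsilon_1,\dots,\epsilon_n$, and $s_n$ is a function on $Z_n$.

\begin{lemma}\label{RN}
The actions $T^*$, $R_n$ and $R_n'$ are nonsingular Poisson actions, and
\begin{equation}\label{rho}
\log\rho_{\mu^*}(g,\omega)=\sum_{j\ge1}\big(N_j(T_g^*\omega)-N_j(\omega)\big)\log\lambda_j,
\end{equation}
where almost surely only finitely many terms are non-zero. The sums over $j\le n$ and over $j>n$ are $\log\rho_{m_n}$ and $\log\rho_{m_n'}$ respectively. Moreover,
\begin{equation}\label{tail}
m_n'\{z':\rho_{m_n'}(g,z')\ne1\}\le4\epsilon_{n+1}\|b(g)\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $D_j:=F_j\triangle T_g^{-1}F_j$ and $h:=\rho_\mu(g,\cdot)=(f\circ T_g)/f$. Then $h=1$ outside $\bigcup_jD_j$. By Lemma~\ref{base}(i),
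\[
\int|h-1|\,d\mu=\int|f\circ T_g-f|\,d\nu\le\sum_j\nu(D_j)<\infty.
\]
Also $\int_{X_j}(h-1)\,d\mu=(\lambda_j-1)(\nu(T_g^{-1}F_j)-\nu(F_j))=0$ for each $j\ge1$. So Fact~\ref{density}, applied on $X$ and on its two parts, gives nonsingularity and the three formulas. The $j$-th term of \eqref{rho} vanishes unless $\omega$ meets $D_j$. That event has probability at most $\mu(D_j)\le2\epsilon_j\|b(g)\|$. Summing over $j>n$ gives \eqref{tail}, and the Borel--Cantelli lemma shows that the sum is finite.
\end{proof}

\begin{lemma}\label{finite}
Let $Y$ be a non-empty finite union of summands $X_j$. The suspension of $(Y,\mu,T)$ has an equivalent invariant probability and is of infinite ergodic index. Furthermore, every element of $\cI(\widetilde{R_n})$ has the form $\psi(t-s_n(z))$ with $\psi:\R\to[0,1]$ Borel.
\end{lemma}

\begin{proof}
The invariant probability $p:=(\nu|_Y)^*$ is equivalent to $(\mu|_Y)^*$ by Fact~\ref{density}. For $B,C\subset Y$ of finite measure, Lemma~\ref{base}(ii) gives
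\[
p(T_g^*[B]\cap[C])=e^{-\nu(T_gB\cup C)}\to p([B])\,p([C])\qquad\text{as }\|b(g)\|\to\infty.
\]
So the Koopman operators on $L^2(p)$ converge weakly to the projection onto the constants as $\|b(g)\|\to\infty$. Their tensor powers do the same. Since $b$ is unbounded, all diagonal powers are ergodic.

By Lemma~\ref{RN}, the map $(z,t)\mapsto(z,t-s_n(z))$ conjugates $\widetilde{R_n}$ to $R_n\times\mathrm{Id}$. As $R_n$ is ergodic, the invariant functions of $R_n\times\mathrm{Id}$ depend only on the second variable.
\end{proof}

\begin{proposition}\label{soft}
The action $T^*$ is IDPFT, free and not strongly ergodic. If $b$ is proper, then $T^*$ is of 0-type.
\end{proposition}

\begin{proof}
The action $T^*$ is the product of the suspensions of the $X_j$. Hence it is IDPFT by Lemma~\ref{finite}.

Almost every $\omega$ meets $X_0$, and its points in $X_0$ have distinct second coordinates. If $T_g^*\omega=\omega$ and $(v,r)$ is such a point, then $(gv,r)\in\omega$, so $g=1_G$. Thus $T^*$ is free.

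Let $B_n$ be the strip $W\times[-1,0)$ in $X_n$. Then $\mu^*([B_n])=e^{-1}$, while
\[
\mu^*([B_n]\triangle T_g^*[B_n])\le\mu(B_n\triangle T_gB_n)\le2\epsilon_n\|b(g)\|\to0
\]
uniformly on compact sets. So $T^*$ is not strongly ergodic.

Finally, let $b$ be proper. In the notation of \eqref{hell},
\[
\|c(g)\|^2=\int\Big(\sqrt{f\circ T_g^{-1}}-\sqrt f\Big)^2d\nu=\sum_n\big(1-\sqrt{\lambda_n}\big)^2\,\nu(F_n\triangle T_gF_n).
\]
By Lemma~\ref{base}(ii), the $n$-th term tends to $2(1-\sqrt{\lambda_n})^2a_n/\lambda_n$ as $g\to\infty$. These limits are bounded away from $0$ by \eqref{param}, so $\|c(g)\|\to\infty$. For bounded functions $\xi,\xi'$ we get
\[
|\langle U_{T^*}(g)\xi,\xi'\rangle|\le\|\xi\|_\infty\|\xi'\|_\infty\,e^{-\frac12\|c(g)\|^2}\to0.
\]
Bounded functions are dense in $L^2(\mu^*)$, so $T^*$ is of 0-type.
\end{proof}

\section{Choice of the speeds}

Denote the Maharam extension of $T^*$ by $M=(M_g)_{g\in G}$.

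\begin{proposition}\label{speeds}
The speeds can be chosen so that
\begin{enumerate}
\item[(i)] $T^*$ is of infinite ergodic index, and
\item[(ii)] each $\Phi\in\cI(M)$ is the weak$^*$ limit of a sequence $\psi_n(t-s_n(\omega))$, where the $\psi_n:\R\to[0,1]$ are Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix compatible metrics on $\cB(X^*\times\R)$ and on $\cB((X^*)^d)$, $d\ge1$. We can do this first because these spaces do not depend on the speeds. They contain $\cB(Z_n\times\R)$ and $\cB(Z_n^d)$ respectively as topological subspaces.

Put $\epsilon_1:=1$. Suppose that $\epsilon_1,\dots,\epsilon_n$ are chosen, so that $R_n$ is determined. Apply the first version of Lemma~\ref{stab} to $R_n$, and the second version to $R_n^{\times d}$ for $d=1,\dots,n$. Each time, take for $\cU$ the open $1/n$-neighborhood of the set of invariant elements. Let $H_n$ be the union of the resulting $n+1$ finite sets, and let $\delta_n$ be the least of the resulting constants. Choose $\epsilon_{n+1}\in(0,\epsilon_n/2]$ with
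\[
4n\,\epsilon_{n+1}\|b(g)\|\le\delta_n\qquad\text{for all }g\in H_n.
\]
This completes the induction. By \eqref{tail}, each action $(R_n')^{\times d}$ with $d\le n$ satisfies \eqref{small} for $H_n$ and $\delta_n$.

Let $\Phi\in\cI((T^*)^{\times d})$, and let $\Phi_n$ be its integral over $(Z_n')^d$. By the martingale theorem, $\Phi_n\to\Phi$ almost everywhere, and hence weak$^*$. For $n\ge d$, Lemma~\ref{stab} places $\Phi_n$ within $1/n$ of $\cI(R_n^{\times d})$, which consists of constants by Lemma~\ref{finite}. So $\Phi$ is constant. This proves (i).

Now let $\Phi\in\cI(M)$, and let $\Phi_n$ be its integral over $Z_n'$. Again $\Phi_n\to\Phi$, and $\Phi_n$ lies within $1/n$ of $\cI(\widetilde{R_n})$. The last assertion of Lemma~\ref{finite} gives (ii).
\end{proof}

\section{Poisson suspensions of type $II_\infty$ and of type $III_\lambda$, $0\le\lambda\le1$}

From now on, once $(a_n)$ and $(\lambda_n)$ are given, the speeds are those of Proposition~\ref{speeds}. In particular, $T^*$ is ergodic. One lemma covers all the types $III$.

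\begin{lemma}\label{returns}
Suppose that $a_n\to\infty$. Let $\mu^*(A)>0$ and $\eta>0$. For every sufficiently large $k$ there is $g\in G$ such that \eqref{ess} holds for $T^*$ with $\lambda=\lambda_k$.
\end{lemma}

\begin{proof}
We first show that each $\Phi\in\cI(M)$ satisfies
\begin{equation}\label{rigid}
\Phi(\omega,t+\log\lambda_k)\to\Phi(\omega,t)\qquad\text{weak$^*$ as }k\to\infty.
\end{equation}
The probabilities $p_i:=\mu^*\{N_k=i\}$ satisfy $p_{i-1}=ip_i/a_k$ for all $i\in\Z$. Since $N_k$ has mean and variance $a_k$,
\begin{equation}\label{shift}
\sum_{i\in\Z}|p_i-p_{i-1}|=\int\Big|1-\frac{N_k}{a_k}\Big|\,d\mu^*\le\frac1{\sqrt{a_k}}.
\end{equation}
Take $\psi_n$ as in Proposition~\ref{speeds}(ii). Let $l<k\le n$ and $\varphi\in L^1(Z_l\times\R)$. In the expression $\psi_n(t-s_n)$, adding $\log\lambda_k$ to $t$ has the same effect as replacing $N_k$ by $N_k-1$. The function $\varphi$ and the variables $N_j$, $j\ne k$, do not depend on $\omega|_{X_k}$. Integrating first over $\omega|_{X_k}$ and using \eqref{shift}, we obtain
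\[
\bigg|\iint\big(\psi_n(t+\log\lambda_k-s_n)-\psi_n(t-s_n)\big)\,\varphi\,d\mu^*dt\bigg|\le\frac{\|\varphi\|_1}{\sqrt{a_k}}.
\]
Let $n\to\infty$ and then $k\to\infty$. Since $\bigcup_lL^1(Z_l\times\R)$ is dense in $L^1(X^*\times\R)$, this proves \eqref{rigid}.

Now put $C:=A\times(0,\eta)$. Let $\Phi$ be the indicator of the essential union of the sets $M_gC$, $g\in G$, that is, of a countable subunion containing each of them mod $0$. Then $\Phi\in\cI(M)$, and \eqref{rigid} gives
\[
\iint_C\Phi(\omega,t+\log\lambda_k)\,d\mu^*dt\to\eta\,\mu^*(A)>0.
\]
So for each large $k$, some $M_gC$ meets $A\times(\log\lambda_k,\log\lambda_k+\eta)$ in a set of positive measure. This $g$ satisfies \eqref{ess}.
\end{proof}

\begin{theorem}\label{types}
Each of the following choices satisfies \eqref{param} and gives an action $T^*$ of the indicated type:
\[
\begin{array}{l|c|l}
\text{type}&a_n&\lambda_n\\ \hline
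II_\infty&2^{-n}&2^{-n}\\
III_0&n&2^{-2^n}\\
III_\lambda,\ 0<\lambda<1&n&\lambda\\
III_1&n&1/2\text{ for odd }n,\ \ 1/3\text{ for even }n
\end{array}
\]
\end{theorem}

\begin{proof}
Condition \eqref{param} is clear in each row.

\emph{Type $II_\infty$.} Since $\sum_na_n<\infty$, almost surely $N_n=0$ for all large $n$. Hence $s:=\lim_ns_n$ is finite. By \eqref{rho}, $\log\rho_{\mu^*}(g,\cdot)=s\circ T_g^*-s$. So the equivalent $\sigma$-finite measure $e^{-s}\mu^*$ is invariant. By monotone convergence and independence, its mass is
\[
\prod_n\int\lambda_n^{-N_n}\,d\mu^*=\prod_ne^{a_n(\lambda_n^{-1}-1)}=\prod_ne^{1-2^{-n}}=\infty.
\]

\emph{Type $III_0$.} Replacing $\mu^*$ by $e^{-s_n}\mu^*$ removes the first $n$ terms from \eqref{rho}. The new Radon--Nikodym cocycle takes its values in $\lambda_{n+1}^{\Z}$. Hence
\[
r(T^*)\subset\bigcap_n\lambda_{n+1}^{\Z}=\{1\}.
\]
Suppose that an equivalent $\sigma$-finite measure $e^{-u}\mu^*$ is invariant. Then $\log\rho_{\mu^*}(g,\cdot)=u\circ T_g^*-u$. Choose $L$ such that $A:=\{|u|\le L\}$ has positive measure. For every $g$ we have $|\log\rho_{\mu^*}(g,\cdot)|\le2L$ on $A\cap(T_g^*)^{-1}A$. This contradicts Lemma~\ref{returns}, because $\log\lambda_k\to-\infty$.

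\emph{Type $III_\lambda$.} Lemma~\ref{returns} gives $\lambda\in r(T^*)$. By \eqref{rho}, $\rho_{\mu^*}$ takes its values in $\lambda^{\Z}$. So $r(T^*)=\lambda^{\Z}$.

\emph{Type $III_1$.} By Lemma~\ref{returns}, the closed group $r(T^*)$ contains $1/2$ and $1/3$. So it equals $\R_+^*$.
\end{proof}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(3)$\Rightarrow$(2)}]
In Theorem~A take an unbounded Hilbert cocycle $b$. In Theorem~B take a proper one, which is unbounded because $G$ is not compact. Then (3) follows from Propositions~\ref{soft} and~\ref{speeds}(i) and Theorem~\ref{types}. In both theorems (2) is a weakening of (3).
\end{proof}

\begin{proof}[Proof of \textup{(2)$\Rightarrow$(1)}]
Let $T^*$ be any ergodic nonsingular Poisson suspension, and let $c$ be as in \eqref{hell}. The chain rule gives $c(gg')=c(g)+U_T(g)c(g')$. By \eqref{hell}, $\|c(g)\|\to0$ as $g\to1_G$. So $c$ is continuous, and it is a Hilbert cocycle.

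Suppose that $G$ has property (T). Then $c$ is bounded. By \eqref{hell}, the functional $\langle\,\cdot\,,1\rangle$ is bounded away from $0$ on the closed convex hull of $\{U_{T^*}(g)1:g\in G\}$. The vector $\xi$ of least norm in this hull is therefore non-zero, and it is fixed by $U_{T^*}$. The finite measure $\xi^2\mu^*$ is invariant, and by ergodicity it is equivalent to $\mu^*$. Thus $T^*$ is of type $II_1\notin\cK$. This completes Theorem~A.

Suppose that $T^*$ is of 0-type and not strongly ergodic. By \eqref{hell}, $c$ is proper, so $G$ has the Haagerup property. If $G$ were compact, averaging $\mu^*$ over the Haar probability would give an equivalent invariant probability $p$. By ergodicity,
\[
\int_Gp(B\triangle T_g^*B)\,dg=2p(B)(1-p(B))\qquad\text{for all }B\subset X^*.
\]
Then $T^*$ would be strongly ergodic for $p$, and hence for the equivalent probability $\mu^*$. So $G$ is not compact. This completes Theorem~B.
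\end{proof}

We close with two complements that are also stated in \cite{Da1}.

\begin{remark}
Our actions are weakly mixing, because their Cartesian squares are ergodic \cite[Theorem~1.1]{GlWe}. They are amenable exactly when $G$ is. To see this, let $\xi_n$ be the positive unit vector of $L^2(\mu^*)$ proportional to $e^{-s_n/2}$. Lemma~\ref{RN} gives
\[
\langle U_{T^*}(g)\xi_n,\xi_n\rangle=\int\sqrt{\rho_{m_n'}(g^{-1},\cdot)}\,dm_n'\ge1-4\epsilon_{n+1}\|b(g)\|.
\]
So $U_{T^*}$ has almost invariant vectors, which is amenability in Greenleaf's sense. The Koopman representation of a Zimmer amenable action is weakly contained in the regular representation \cite{AD}. Hence amenability of $T^*$ forces that of $G$. Conversely, every action of an amenable group is amenable \cite{Zi}.
\end{remark}

\begin{remark}
Put $\Delta_j(g):=\nu(F_j\triangle T_gF_j)$. For freeness, IDPFT, infinite ergodic index and the type, we used only three properties of the $\nu$-preserving actions on the $X_j$, $j\ge1$:
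\begin{itemize}
\item[---] the convergence in Lemma~\ref{base}(ii) holds along some sequence in $G$;
\item[---] $\sum_j\Delta_j(g)<\infty$ for all $g$;
\item[---] $n\sum_{j>n}\Delta_j(g)\le\delta_n$ for all $n$ and all $g\in H_n$.
\end{itemize}
If $G$ is amenable and non-compact, they can be met with left translations on $G\times\R$. At step $j$, identify $G\times\R$ with $(X_j,\nu)$ so that $F_j$ becomes the product of a sufficiently invariant F{\o}lner set and an interval. Then $T$ is free and totally dissipative, and we recover the Bernoulli actions of \cite[Theorem~D]{Da1}.
\end{remark}

\end{document}
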